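\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{On a greedy approach to Graham's rearrangement conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A conjecture of Graham from 1971 says that, for $p$ prime, every set $S\su\Z_p\setminus\{0\}$ can be ordered so that no partial sum is repeated. Pham and Sauermann proved this for $C_\alpha\le |S|\le p^{1-\alpha}$, for each $\alpha\in(0,1)$, which was the last open range for large primes. We give a short elementary proof of their theorem: after a random shuffle of $S$, the greedy algorithm finds such an ordering with high probability. The only result from additive combinatorics that we use is the Cauchy--Davenport theorem.
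\end{abstract}

\section{Introduction}

An ordering $s_1,\dots,s_n$ of a finite subset of an abelian group is called \emph{valid} if no two of the sums $s_1+\dots+s_t$, for $1\le t\le n$, are equal. The following problem goes back to Graham \cite{G}, and also appears in the book of Erd\H{o}s and Graham \cite{EG}.

\begin{conj}\label{conj:graham}
If $p$ is prime, then every subset of $\Z_p\setminus\{0\}$ has a valid ordering.
\end{conj}

Small sets $S$ were treated by Kravitz \cite{Kr} and by Bedert and Kravitz \cite{BK}, who reached $|S|\le\exp((\log p)^{1/4})$ for large $p$. Large sets were treated by M\"uyesser and Pokrovskiy \cite{MP} and by Bedert, Buci\'c, Kravitz, Montgomery and M\"uyesser \cite{BBKMM}, who reached $|S|\ge p^{1-c}$ for some constant $c>0$. The gap between these ranges was closed by Pham and Sauermann \cite{PS}. The purpose of this paper is to give a simpler proof of their theorem.

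\begin{thm}[{\cite[Theorem 1.2]{PS}}]\label{thm:main}
For each $0<\alpha<1$ there is $C_\alpha>0$ such that, for every prime $p$, every set $S\su\Z_p\setminus\{0\}$ with $C_\alpha\le|S|\le p^{1-\alpha}$ has a valid ordering.
\end{thm}

In view of \cite{BBKMM,BK}, it follows that Conjecture \ref{conj:graham} holds once $p$ is large enough.

The proof in \cite{PS} starts from a random ordering and repairs its zero-sum segments by local transpositions. It has to show that the places needing repair do not cluster, that the subset sums near each of them are distinct, and that some transposition remains available whatever repairs came before. We replace the repair procedure by a single rule.
\begin{quote}
\emph{List $S$ in uniformly random order. Then build a new ordering by repeatedly appending the first unused element of the list that does not cause a partial sum to repeat.}
\end{quote}
We show that in the range of Theorem \ref{thm:main}, this rule uses up all of $S$ with probability tending to $1$ as $|S|\to\infty$.

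Like Pham and Sauermann, we need an anticoncentration estimate, but a crude one is enough. For $T\su\Z_p$, let $\rho_m(T)=\max_{z\in\Z_p}\PP[\Sigma(R)=z]$, where $R$ is a uniformly random $m$-element subset of $T$ and $\Sigma(R)$ is its sum.

\begin{prop}\label{prop:anticonc}
If $p$ is prime and $T\su\Z_p$ has size $N\ge1$, then
\[
\sum_{m=1}^{N-1}\rho_m(T)\le\frac{2N}{p}+\frac{100}{N^{1/6}}.
\]
\end{prop}

Sharper estimates are known \cite{NTV,PS}. The point of this one is its short proof, which needs neither Fourier analysis nor Chernoff bounds. The proof finds many almost-periods of a distribution, adds them up, and applies the Cauchy--Davenport theorem. This scheme appears in Fourier form in \cite[Lemmas 3.4--3.7]{PS}, following Hal\'asz \cite{H} and Nguyen and Vu \cite{NV}, and adding almost-periods directly is familiar from Croot and Sisask \cite{CS}. We obtain the almost-periods from the decay of the $\ell^2$-norm along a random walk, as in Nash's method \cite{N}. We then compare sampling with and without replacement, as is done for instance in \cite{BBDV}.

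Here is why the greedy rule works. Fix a large constant $D$, and consider the first time that the process gets stuck or strays more than $D$ places from the random list. Near the end of the list, this is ruled out because even one rejection is unlikely there. Elsewhere, either $D$ elements have just been rejected at the same step, or one element has been rejected at $D$ recent steps. In both cases the rejections are caused by $D$ \emph{different} earlier partial sums: in the first case because the elements of $S$ are distinct, and in the second because the partial sums built so far are distinct. This gives a triangular system of $D$ equations in the entries of the list, and such a system is unlikely enough for a union bound over all times.

The idea of staying close to a random ordering, and of excluding $D$ simultaneous obstructions by anticoncentration, is due to Pham and Sauermann. Greedy extension was used by Archdeacon, Dinitz, Mattern and Stinson \cite[Section 5]{ADMS} to order about half of $S$. Our contribution is to show that the greedy rule, run on a shuffled list, orders all of $S$, and that the dichotomy above suffices for its analysis.

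Much more is now known in other groups. Costa, Della Fiore, Feng and Liu \cite{CDFL} handled certain cyclic groups of composite order. Kuang and Wang \cite{KW1} and Nguyen, Tran and Vu \cite{NTV} handled all sufficiently large sets of nonzero elements in finite abelian groups, combining the repair method of \cite{PS} with structural arguments and absorption. Kuang and Wang \cite{KW2} went on to all finite groups, with tools that include return probabilities of random walks and the Lov\'asz local lemma. The last three results contain Theorem \ref{thm:main}, and we do not reprove them in their full generality.

\paragraph{Notation.} Throughout, $p$ is a prime and logarithms are natural. For $Q\su\Z_p$, we write $kQ$ for the set of sums of $k$ not necessarily distinct elements of $Q$. For $f,g:\Z_p\to\mathbb{R}$ and $y\in\Z_p$, we put $\langle f,g\rangle=\sum_z f(z)g(z)$, $\|f\|^2=\langle f,f\rangle$ and $\tau_yf(z)=f(z-y)$.

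\paragraph{Organization.} Section \ref{sec:prelim} recalls two standard facts, and Section \ref{sec:anticonc} proves Proposition \ref{prop:anticonc}. Section \ref{sec:chains} passes from one equation to a triangular system. Section \ref{sec:rearrangement} analyzes the greedy rule and proves Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The Cauchy--Davenport theorem (see \cite[Theorem 5.4]{TV}) says that $|A+B|\ge\min(p,|A|+|B|-1)$ for all nonempty $A,B\su\Z_p$. Induction on $k$ gives the form that we need.

\begin{fact}\label{fact:CD}
If $Q\su\Z_p$ is nonempty and $k\ge1$, then $|kQ|\ge\min(p,\,k(|Q|-1)+1)$.
\end{fact}

\begin{fact}\label{fact:triangle}
If $\|\tau_yf-f\|^2\le\delta$ for all $y\in Q$, then $\|\tau_yf-f\|^2\le k^2\delta$ for all $y\in kQ$.
\end{fact}
\begin{proof}
Translations preserve the norm, so $\|\tau_{y+y'}f-f\|\le\|\tau_yf-f\|+\|\tau_{y'}f-f\|$. Apply this $k-1$ times.
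\end{proof}

\section{Anticoncentration via almost-periods}\label{sec:anticonc}

Before proving Proposition \ref{prop:anticonc}, we treat independent summands.

\begin{lem}\label{lem:iid}
Let $T\su\Z_p$ with $|T|\ge4$, and let $X_1,X_2,\dots$ be independent uniformly random elements of $T$. Then for every positive integer $k$ and every $z\in\Z_p$,
\[
\PP[X_1+\dots+X_{2k^3}=z]\le\frac1p+\frac{6}{k|T|}.
\]
\end{lem}
\begin{proof}
Let $f_j(y)=\PP[X_1+\dots+X_j=y]$, and let $X,X'$ be independent and uniform in $T$. Since $f_{j+1}=\EE[\tau_Xf_j]$, we have
\begin{equation}\label{eq:energy}
\EE\|\tau_{X-X'}f_j-f_j\|^2=\EE\|\tau_Xf_j-\tau_{X'}f_j\|^2=2\|f_j\|^2-2\|f_{j+1}\|^2.
\end{equation}
Summed over $j=1,\dots,k^3$, the right-hand side telescopes to at most $2\|f_1\|^2=2/|T|$. So we can fix $j\le k^3$ and $x'\in T$ such that $f=f_j$ satisfies $\EE\|\tau_{X-x'}f-f\|^2\le2/(k^3|T|)$. By Markov's inequality, the set of almost-periods
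\[
Q=\Big\{y\in\Z_p:\|\tau_yf-f\|^2\le\frac{4}{k^3|T|}\Big\}
\]
has at least $|T|/2$ elements. Hence $|kQ|\ge\min(p,k|T|/4)$ by Fact \ref{fact:CD}. By Fact \ref{fact:triangle}, every $y\in kQ$ satisfies
\[
\langle\tau_yf,f\rangle=\|f\|^2-\frac12\|\tau_yf-f\|^2\ge\|f\|^2-\frac{2}{k|T|}.
\]
The numbers $\langle\tau_yf,f\rangle$, for $y\in\Z_p$, are nonnegative and sum to $1$. Therefore
\[
\|f\|^2\le\frac1{|kQ|}+\frac2{k|T|}\le\frac1p+\frac6{k|T|}.
\]
Finally, \eqref{eq:energy} shows that the norms $\|f_1\|,\|f_2\|,\dots$ are nonincreasing, so the Cauchy--Schwarz inequality gives $f_{2k^3}(z)=\sum_yf_{k^3}(y)f_{k^3}(z-y)\le\|f_{k^3}\|^2\le\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anticonc}]
Taking complements shows that $\rho_m(T)=\rho_{N-m}(T)$, so consider $1\le m\le N/2$. Draw the $m$ elements one at a time. Given all but the last, at most one choice for the last gives a prescribed sum, so $\rho_m(T)\le2/N$. This already proves the proposition for $N<64$.

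For $N\ge64$, put $k=\lfloor N^{1/6}/2\rfloor\ge N^{1/6}/4$ and $\ell=2k^3\le\sqrt N/4$. Suppose that $\ell\le m\le N/2$, and condition on the first $m-\ell$ draws. They leave a set $T'$ of size at least $N/2$. The last $\ell$ draws are distributed as $\ell$ independent uniform elements of $T'$ conditioned on being distinct, and the event of being distinct has probability at least $1-\binom{\ell}{2}/|T'|\ge1/2$. So Lemma \ref{lem:iid}, applied to $T'$, gives
\[
\rho_m(T)\le2\Big(\frac1p+\frac{12}{kN}\Big)\le\frac2p+\frac{96}{N^{7/6}}.
\]
Thus the terms with $\min(m,N-m)\ge\ell$ contribute at most $2N/p+96N^{-1/6}$ to the sum. The other terms contribute at most $2\ell\cdot2/N\le N^{-1/2}$.
\end{proof}

\section{An anticoncentration deduction for chains}\label{sec:chains}

From now on, $S\su\Z_p\setminus\{0\}$ has size $n$, and $x_1,\dots,x_n$ is a uniformly random ordering of $S$. We also fix a positive integer $D$ and a real number $1\le M\le n$, to be chosen later. For real $t$, let $[t]=\{i\in\{1,\dots,n\}:i\le t\}$, and for $A\su[n]$ let $x(A)=\sum_{i\in A}x_i$. Put
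\[
\eps(L)=\frac{2n}{p}+\frac{100}{L^{1/6}},
\]
so that the sum in Proposition \ref{prop:anticonc} is at most $\eps(L)$ for every $T\su S$ with $|T|\ge L\ge1$.

Call a nonempty set $A\su[n]$ a \emph{near-prefix} if
\[
\big[\,|A|-D\,\big]\su A\su\big[\,|A|+D\,\big].
\]
There are at most $4^D$ near-prefixes of each size. Given sets $B_1,\dots,B_k\su[n]$, a \emph{witness} for $B_1,\dots,B_k$ is a sequence of near-prefixes $W_1,\dots,W_k$ such that, with $W_0=[n]$,
\begin{equation}\label{eq:witness}
W_r\subsetneq B_r\cap W_{r-1}\qquad\text{and}\qquad x(W_r)=x(B_r)\qquad\text{for }r=1,\dots,k.
\end{equation}
The strict inclusions ensure that each equation involves an entry which the previous ones do not.

\begin{lem}\label{lem:witness}
\textup{(a)} A fixed set $B_1\su[n]$ has a witness with probability at most $4^D\eps(n)$.

\textup{(b)} A fixed sequence $B_1,\dots,B_k\su[n-M]$ has a witness with probability at most $(4^D\eps(M))^k$.
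\end{lem}
\begin{proof}
Let $Z_r$ be the number of witnesses for $B_1,\dots,B_r$, with $Z_0=1$. Fix $r\ge1$ and near-prefixes $W_1,\dots,W_{r-1}$ satisfying the inclusions in \eqref{eq:witness}. Reveal $x_i$ for all $i$ in
\[
U=(B_1\cup\dots\cup B_r)\setminus W_{r-1},
\]
and let $T\su S$ be the set of values not yet revealed. For $j<r$, the $j$-th equation says that $x(B_j\setminus W_j)=0$, and $B_j\setminus W_j\su U$. So we now know whether $W_1,\dots,W_{r-1}$ is a witness for $B_1,\dots,B_{r-1}$.

Suppose that it is, and let $V=B_r\cap W_{r-1}$, which is disjoint from $U$. A near-prefix $W_r\subsetneq V$ extends the witness exactly when
\[
x(V\setminus W_r)=-x(B_r\setminus W_{r-1}).
\]
The right-hand side has been revealed. The left-hand side is the sum of a uniformly random subset of $T$ of size $m=|V|-|W_r|$, where $1\le m\le|T|-1$ because $\emptyset\ne W_r\subsetneq V$. Each $m$ arises from at most $4^D$ choices of $W_r$. So the conditional expected number of extensions is at most
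\[
4^D\sum_{m=1}^{|T|-1}\rho_m(T)\le4^D\eps(|T|).
\]
For $r=1$ we have $U=\emptyset$ and $T=S$, so $\EE Z_1\le4^D\eps(n)$, which proves (a). In (b) we always have $|T|\ge M$. Summing over $W_1,\dots,W_{r-1}$ gives $\EE Z_r\le4^D\eps(M)\,\EE Z_{r-1}$, and hence $\PP[Z_k\ge1]\le\EE Z_k\le(4^D\eps(M))^k$.
\end{proof}

\section{Rearrangement conjecture}\label{sec:rearrangement}

We record the greedy process by the set $A_t\su[n]$ of the first $t$ indices that it uses. Start with $A_1=\{1\}$. Given $A_1,\dots,A_t$ with $t<n$, say that an index $i\in[n]\setminus A_t$ is \emph{blocked at time $t$} if
\[
x(A_t\cup\{i\})=x(A_a)\qquad\text{for some }1\le a\le t.
\]
Since $x_i\ne0$, this forces $a<t$. If all indices outside $A_t$ are blocked, the process ends. Otherwise the smallest unblocked one is \emph{added at time $t$}, forming $A_{t+1}$. By construction the sums $x(A_1),x(A_2),\dots$ are distinct, so if the process reaches $A_n$, it has produced a valid ordering of $S$.

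Say that the process \emph{stalls at time $t$}, where $1\le t<n$, if $A_1,\dots,A_t$ exist and are near-prefixes, while $A_{t+1}$ does not exist or is not a near-prefix. As $A_1$ is a near-prefix, a process that never stalls reaches $A_n$. So there are just two bad events to consider.

\begin{lem}\label{lem:late}
The event $\mathcal{B}_1$ that the process stalls at some time $t>n-M-D$ satisfies $\PP[\mathcal{B}_1]\le(M+D)\,16^D\eps(n)$.
\end{lem}

\begin{lem}\label{lem:early}
The event $\mathcal{B}_2$ that the process stalls at some time $t\le n-M-D$ satisfies $\PP[\mathcal{B}_2]\le n\,(64^D\eps(M))^D$.
\end{lem}

We first deduce the theorem from these two bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Decreasing $\alpha$ only strengthens the statement, so assume that $\alpha\le1/6$. Take $D=\lceil24/\alpha\rceil$ and $M=n^{\alpha/2}$. Since $n/p\le p^{-\alpha}\le n^{-\alpha}$, we have $\eps(n)\le102n^{-\alpha}$ and $\eps(M)\le102n^{-\alpha/12}$. By Lemmas \ref{lem:late} and \ref{lem:early}, the process stalls with probability at most
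\[
102\cdot16^D\cdot\frac{n^{\alpha/2}+D}{n^{\alpha}}+\frac{(102\cdot64^D)^D}{n}.
\]
This expression depends only on $\alpha$ and $n$, and tends to $0$ as $n\to\infty$. Choose $C_\alpha$ so that it is less than $1$ for all $n\ge C_\alpha$. Then, with positive probability, the process yields a valid ordering of $S$.
\end{proof}

We turn to the two lemmas. For the first, a single blocked index is enough.

\begin{proof}[Proof of Lemma \ref{lem:late}]
Suppose that the process stalls at time $t$, and let $i$ be the smallest index outside $A_t$. Then $t+1-D\le i\le t+1$, so $B=A_t\cup\{i\}\supseteq[i]$ is a near-prefix of size $t+1$. Hence $i$ is blocked at time $t$, as otherwise $A_{t+1}=B$. So $x(B)=x(A_a)$ for some $a<t$, and $A_a$ is a witness for $B$. There are at most $M+D$ possibilities for $t$, and for each of them at most $4^D$ possibilities for $B$. Lemma \ref{lem:witness}(a) and a union bound complete the proof.
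\end{proof}

For the second, we use the deterministic dichotomy described in the introduction.

\begin{lem}\label{lem:dichotomy}
Suppose that the process stalls at a time $t\le n-D$. Then there are $D$ pairs $(u,i)$, each with $t-2D\le u\le t$ and $i\le t+D$ and with $i$ blocked at time $u$, whose sums $x(A_u)+x_i$ are distinct.
\end{lem}
\begin{proof}
The set $[t+D]\setminus A_t$ consists of exactly $D$ indices $i$. If all of them are blocked at time $t$, take the pairs $(t,i)$. Their sums are distinct because the $x_i$ are.

Otherwise $A_{t+1}$ exists and lies in $[t+D]$. It contains $[t-D]$ but is not a near-prefix, so it misses the index $i=t+1-D\ge1$. It therefore contains $D+1$ indices $j>i$. Each such $j$ was added at its own time $u\le t$, at which the smaller unused index $i$ must have been blocked. Moreover, $j\in A_{u+1}\su[u+1+D]$ gives $u\ge j-1-D>t-2D$. Take $D$ of these pairs $(u,i)$. Their sums are distinct because the $x(A_u)$ are.
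\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:early}]
Suppose that the process stalls at a time $t\le n-M-D$. Let $(u_1,i_1),\dots,(u_D,i_D)$ be the pairs from Lemma \ref{lem:dichotomy}, and put $B_r=A_{u_r}\cup\{i_r\}$. As $A_{u_r}$ is a near-prefix,
\begin{equation}\label{eq:window}
[t-3D]\su B_r\su[t+D]\su[n-M]\qquad\text{for }r=1,\dots,D.
\end{equation}
Since $i_r$ is blocked at time $u_r$, we have $x(B_r)=x(A_{a_r})$ for some $a_r<u_r$. The sums $x(B_r)$ are distinct, so the $a_r$ are distinct, and we may relabel so that $a_1>\dots>a_D$. With $W_0=[n]$, the near-prefixes $W_r=A_{a_r}$ satisfy
\[
W_r\subsetneq A_{a_r+1}\su B_r\cap W_{r-1},
\]
so they form a witness for $B_1,\dots,B_D$.

Thus, if $\mathcal{B}_2$ occurs, then some sequence $B_1,\dots,B_D$ satisfying \eqref{eq:window} for some $t$ has a witness. The family of sequences satisfying \eqref{eq:window} does not depend on the random ordering, and has at most $(16^D)^D$ members for each of the at most $n$ values of $t$. By Lemma \ref{lem:witness}(b) and a union bound,
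\[
\PP[\mathcal{B}_2]\le n\,(16^D)^D\,(4^D\eps(M))^D=n\,(64^D\eps(M))^D.\qedhere
\]
\end{proof}

\begin{rem}
Letting $D$ grow shows that the greedy rule also succeeds, with probability tending to $1$ as $n\to\infty$, in the wider range $n\le p\exp(-50\sqrt{\log p})$. Take $D=\lceil\sqrt{\log n}\,\rceil$ and $M=e^{42D}$. For large $n$ we have $M\le n$ and $n/p\le e^{-46D}$, as well as $(M+D)16^D\le e^{45D}$ and $64^D\eps(M)\le e^{-2D}$. Lemmas \ref{lem:late} and \ref{lem:early} then bound the probability of stalling by $2e^{-D}+100e^{45D}n^{-1/6}+1/n$, which tends to $0$.
\end{rem}

\end{document}
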